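\documentclass[twoside, a4paper, 10pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\mF}{{\mathbb F}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\tensor}{\otimes}
\newcommand{\iso}{\cong}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\Gm}{\widehat{\mathbb G}_m}
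\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\FG}{FG}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\bgl}{bgl}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title[Formal Brauer groups of periodic ring spectra]{Non-connective units and formal Brauer groups of periodic ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We attach a formal group to every $E_\infty$ algebra over a commutative ring $R$ whose homotopy ring is $R[u^{\pm1}]$ with $|u|=2$. It is defined by a negative homotopy group of a non-connective delooping of relative units. We prove that every formal group occurs, so that the groupoid of formal groups is a retract of the moduli space of these periodic ring spectra.

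Over a perfect field of characteristic $p$, the formal group is an invariant of the underlying $E_\infty$ ring. In particular, there are continuum many commutative ring spectra with homotopy ring $\mF_p[u^{\pm1}]$. We also show that the power operations on a periodic field of any period have one of four explicit forms. Over an algebraically closed field, the form corresponding to height one occurs exactly for the Tate spectra of $p$-compact spheres.
\end{abstract}
\maketitle

\section{Introduction}
The spectrum of units of a commutative ring spectrum $E$ only depends on the connective cover of $E$. Sagave~\cite{Sagave} showed that it has a delooping $\bgl_1^*E$ with one more homotopy group at the bottom, and that this group records the period of $E$. So information from negative degrees can be recovered by delooping units in the right way. In this paper we construct further deloopings and use them to tell apart ring spectra with the same period and the same homotopy ring.

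For a commutative ring $R$, let $\Per(R)$ be the $\infty$-groupoid of commutative $R$-algebra spectra $K$ with
\[ \pi_*K \iso R[u^{\pm1}], \qquad |u|=2. \]
All such $K$ are equivalent as associative $R$-algebras, and their Quillen formal groups are additive. The familiar examples are the Thom spectrum $R\tensor_{MU}MUP$, the Tate spectrum $R^{tS^1}$ and, for $R=\mF_p$, the periodization of $\THH(\mF_p)$. Following an observation of Lawson, Hahn and Yuan~\cite[\S 1]{HY} asked for a catalogue of the forms of periodic integral homology. Our main result shows that such a catalogue, taken in $\mZ$-algebras, contains the whole classification of formal groups.

\subsection{Formal Brauer groups}
Let $\fm$ be a nilpotent non-unital commutative $R$-algebra. We exhibit the relative units of $K\tensor_R(R\oplus\fm)\to K$ as the connective cover of a canonical spectrum $U(K\tensor_R\fm)$ and set
\[ \Phi_K(\fm)=\pi_{-2}U(K\tensor_R\fm). \]
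If one replaces $K$ by the derived global functions on a K3 surface, this is the formal Brauer group of Artin and Mazur~\cite{AM}. We use the same name for $\Phi_K$. Let $\FG(R)$ be the groupoid of one-dimensional formal groups over $R$.

\begin{theorem}\label{thm:retract}
For every commutative ring $R$, the formal Brauer group defines a functor $\Phi\colon\Per(R)\to\FG(R)$. There is a functor $\FG(R)\to\Per(R)$, $G\mapsto K_G$, together with a natural isomorphism $\Phi_{K_G}\iso G$.
\end{theorem}
Thus $K_G$ and $K_{G'}$ are equivalent $R$-algebras only if $G\iso G'$. The algebra $K_G$ arises by inverting the generator $t$ of a coconnective algebra with homotopy ring $R[t]$. We show in Proposition~\ref{prop:coconnective} that all augmented algebras of this kind come from formal groups.

\subsection{Commutative fields}
When $R$ is a field, the objects of $\Per(R)$ are fields in the sense of stable homotopy theory. In positive characteristic their formal Brauer group does not depend on the algebra structure.

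\begin{theorem}\label{thm:absolute}
Let $k$ be a perfect field of characteristic $p$ and let $K,K'\in\Per(k)$. An equivalence of commutative ring spectra $K\to K'$ that induces the automorphism $\alpha$ of $k$ on $\pi_0$ gives rise to an isomorphism $\alpha^*\Phi_K\iso\Phi_{K'}$.
\end{theorem}

Hence the height of $\Phi_K$ is an invariant of the ring spectrum $K$, although $K$ has infinite height in the usual chromatic sense. Formal groups of height $h<\infty$ over $\mF_p$ are classified by Eisenstein polynomials of degree $h$ over $\mZ_p$~\cite[\S 24]{Hazewinkel}. So the last two theorems imply

\begin{corollary}
For every prime $p$ and every finite $h\geq1$, there are continuum many pairwise inequivalent commutative ring spectra with homotopy ring $\mF_p[u^{\pm1}]$ and formal Brauer group of height $h$.\qed
\end{corollary}

In height one we obtain a complete classification. It extends to all periods, and at the prime $2$ the answer is given by the unit spheres of the real, complex and quaternionic numbers. We write $P^0$ for the degree preserving power operation.

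\begin{theorem}\label{thm:height-one}
Let $k$ be an algebraically closed field of characteristic $p$, and let $K$ be a commutative $k$-algebra with $\pi_*K=k[t^{\pm1}]$ and $|t|=-d<0$. Then $P^0t\neq0$ if and only if $K\simeq k^{BS}[t^{-1}]$, where $S$ is
\begin{enumerate}[(i)]
\item one of $O(1)$, $U(1)$ and $Sp(1)$, with $d=1,2,4$, if $p=2$;
\item the Sullivan sphere $(S^{d-1})^\wedge_p$, with $d\mid 2(p-1)$, if $p$ is odd.
\end{enumerate}
For $d=2$, these conditions hold if and only if $\Phi_K$ has height one.
\end{theorem}

\subsection{Power operations}
The power operations on a periodic field are encoded by a single series $g\in1+zk[[z]]$, see Definition~\ref{def:g}. The Adem relations turn out to leave very few possibilities for it.

\begin{theorem}\label{thm:types}
Let $k$ be a perfect field of characteristic $p$, and let $K$ be a commutative $k$-algebra with $\pi_*K=k[x^{\pm1}]$ and $|x|=d>0$. Then the series $g$ has one of the following forms, with $c\in k^\times$:
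\begin{align*}
&\mathrm{(0)}\quad g=1, &&\mathrm{(II)}\quad g^{p-1}=(1-cz^p)^{-1},\\
&\mathrm{(I)}\quad g=(1-cz)^{-1}, &&\mathrm{(III)}\quad g=\textstyle\sum_{i\geq0}(cz^p)^{(p^i-1)/(p-1)}.
\end{align*}
Unless $g=1$, the period $d$ divides $2p^e(p-1)$ for some $e$. The types $\mathrm{(0)}$, $\mathrm{(I)}$ and $\mathrm{(III)}$ occur at every prime, and type $\mathrm{(II)}$ occurs for $p=2$.
\end{theorem}
Type (I) is the case treated in Theorem~\ref{thm:height-one}. Type (III) is realized by topological Hochschild homology, and type (II) by the Tate cohomology of the symmetric tensor category $\mathrm{Ver}_4^+$. All $K_G$ of height at least two have type (0), so these operations do not distinguish them.

We do not obtain a classification of all of $\Per(k)$: the formal Brauer group is not a complete invariant (Remark~\ref{rem:incomplete}). We also do not know whether type (II) occurs at odd primes, and we do not claim an analog of Theorem~\ref{thm:absolute} over~$\mZ$.

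\subsection{Relation to earlier work}
Associative differential graded algebras with polynomial homology have been studied by Dwyer, Greenlees and Iyengar~\cite{DGI}, by Bay{\i}nd{\i}r~\cite{Bay-poly}, and by Bay{\i}nd{\i}r and Land~\cite{BL}. The phenomena found there concern $\mZ$-algebra structures on $\mF_p[x]$ and are different from ours. The use of Dyer--Lashof operations to compare commutative algebra structures goes back to~\cite{Bay-top} and~\cite{HY}.

The algebra underlying $K_G$ consists of the cochains on the classifying stack of the $G$-circle of Moulinos, Robalo and To\"en~\cite{MRT,Moulinos}. Mondal and Reinecke~\cite{MR} relate Artin--Mazur formal groups of schemes to the unipotent homotopy groups of To\"en's affine stacks~\cite{Toen}, and our computation of $\Phi_{K_G}$ is an instance of their point of view. These works deal with coconnective derived commutative rings. The new step here is to define the formal group for $E_\infty$ rings without connectivity assumptions, which lets it survive periodization and makes it independent of the base field structure. Lemma~\ref{lem:koszul} is a case of the pro-nilpotent Koszul duality of Francis and Gaitsgory~\cite{FG}. The proof of Theorem~\ref{thm:height-one} rests on Mandell's theorem~\cite{Mandell} and on the classification of $p$-compact groups.

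\subsection{Organization}
Section~\ref{sec:units} contains the construction of $U$. In Section~\ref{sec:brauer} we define the formal Brauer group and prove Theorem~\ref{thm:absolute}. The algebras $K_G$ and the proof of Theorem~\ref{thm:retract} are the subject of Section~\ref{sec:realization}. Theorems~\ref{thm:types} and~\ref{thm:height-one} are proved in Sections~\ref{sec:power} and~\ref{sec:height-one}.

\subsection{Conventions}
We use $\infty$-categories as in~\cite{HA}. For ring spectra and algebras, \emph{commutative} means $E_\infty$. Ordinary rings are identified with their Eilenberg--Mac Lane spectra, and $\tensor$ is the derived tensor product. Formal groups are commutative, one-dimensional and assumed to admit a coordinate.

\section{Non-connective units}\label{sec:units}
The spectrum of units of a ring has no preferred non-connective delooping. We show in this section that the units relative to a pro-nilpotent ideal do have one.

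\subsection{Filtered algebras}
Let $\Lambda$ be the sphere spectrum or a commutative ring. We consider complete decreasing $\mZ$-filtered $\Lambda$-modules with the completed Day convolution. The associated graded functor $\gr$ is conservative and symmetric monoidal, and it preserves all limits and colimits. We refer to the index $w$ in $\gr^w$ as the \emph{weight}.

For a sign $\varepsilon$, let $\cN^\varepsilon(\Lambda)$ be the $\infty$-category of non-unital commutative algebras $N$ in complete filtered $\Lambda$-modules such that $\gr^wN=0$ unless $\varepsilon w\geq1$. We identify $N$ with the augmented algebra $\Lambda\oplus N$. This category is pointed, its limits are computed on underlying modules, and its coproduct is the tensor product of augmented algebras.

The suspension $\Lambda\tensor_A\Lambda$ of an augmented algebra $A$ is a comonoid for the coproduct. The corresponding cosimplicial object is the \v{C}ech conerve of $A\to\Lambda$. The resulting functor to comonoids is left adjoint to $\Tot$.

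\begin{lemma}\label{lem:koszul}
Suspension is an equivalence from $\cN^\varepsilon(\Lambda)$ to the $\infty$-category of comonoids in $\cN^\varepsilon(\Lambda)$.
\end{lemma}
\begin{proof}
For $A=\Lambda\oplus N$, the fiber of the map from $A$ to the $n$-th partial totalization of the conerve is $N^{\tensor_A(n+1)}$; see~\cite[\S 2]{MNN}. Its associated graded vanishes in the weights $w$ with $\varepsilon w\leq n$. So the adjunction unit is an equivalence.

It remains to see that $\Tot$ is conservative. If a comonoid has augmentation ideal $M$, then the augmentation ideal of its totalization is the limit of a tower with layers $\Sigma^{-n}M^{\tensor n}$, $n\geq1$. In a given weight $w$ only finitely many layers are non-zero, and those with $n\geq2$ only involve weights of $M$ that are closer to zero than $w$. By induction on $|w|$, a map of comonoids inducing an equivalence on $\Tot$ is an equivalence in every weight.
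\end{proof}

\subsection{The delooping}
We now write $\cN=\cN^+(\mS)$. For $N\in\cN$ the spectrum $\Fil^1N\simeq\Fil^0N$ is a non-unital commutative ring spectrum. Let $1+N$ be the fiber over $1$ of the map of multiplicative $E_\infty$ spaces
\[\Omega^\infty(\mS\oplus\Fil^1N)\to\Omega^\infty\mS.\]
Its underlying space is $\Omega^\infty\Fil^1N$, which is corepresented by the free algebra on a sphere in filtration one. So $N\mapsto1+N$ is represented by a commutative monoid $X$ in $\cN^\op$.

By Lemma~\ref{lem:koszul}, the bar construction $B$ is an equivalence from monoids in $\cN^\op$ to $\cN^\op$, with inverse the loop functor. In particular it preserves products. Hence $BX$ is again a commutative monoid, and $\Omega BX\simeq X$ as commutative monoids. This can be iterated.

\begin{definition}
For $N\in\cN$, we let $U(N)$ be the $\Omega$-spectrum whose $n$-th space is $\Map_{\cN}(B^nX,N)$.
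\end{definition}

\begin{proposition}\label{prop:U}
\begin{enumerate}[(i)]
\item The functor $U$ preserves limits, and $\Omega^\infty U(N)\simeq1+N$ as $E_\infty$ spaces.
\item If $\triv(M)$ is the algebra with trivial multiplication on a complete filtered spectrum $M$ of positive weights, then $U(\triv M)\simeq\Fil^1M$, naturally in $M$.
\item The spectrum $U(N)$ is the limit of the tower $U(N/\Fil^{w+1}N)$, whose $w$-th layer is naturally equivalent to $\gr^wN$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) holds by construction. In (ii), both sides are exact functors on the stable $\infty$-category of such $M$, and they agree after applying $\Omega^\infty$. So they agree by the universal property of spectra~\cite[\S 1.4.2]{HA}.

The objects of weight $>w$ form a tensor ideal among those of positive weight. Hence the quotients in (iii) are algebras, and their limit is $N$. The fiber of $N/\Fil^{w+1}N\to N/\Fil^wN$ is concentrated in weight $w$. On objects concentrated in a single positive weight, the trivial algebra structure is the only one, because all operations of arity at least two start in higher weight. So (iii) follows from (i) and (ii).
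\end{proof}

In particular, $U(N)$ is the abelian group $1+N$ if the filtration of $N$ is finite and all $\gr^wN$ are discrete.

\section{The formal Brauer group}\label{sec:brauer}
Let $R$ be a commutative ring. In this section, $K$ denotes a commutative $R$-algebra such that $\pi_*K$ is flat over $R$ and concentrated in even degrees, and such that $L=\pi_{-2}K$ is free of rank one.

A \emph{test algebra} is a discrete non-unital commutative $R$-algebra $\fm$ with a finite multiplicative filtration $\fm=\fm^{(1)}\supseteq\dots\supseteq\fm^{(n)}\supseteq\fm^{(n+1)}=0$ by $R$-submodules. Nilpotent algebras are viewed as test algebras by means of their adic filtration. An example is $\fm_n=xR[x]/(x^{n+1})$.

\begin{definition}
For a test algebra $\fm$ we set $\Phi_K(\fm)=\pi_{-2}U(K\tensor_R\fm)$.
\end{definition}

\begin{proposition}\label{prop:formal-group}
The functor $\Phi_K$ on nilpotent $R$-algebras is a formal group with Lie algebra $L$. A map $K\to K'$ of such algebras that is an isomorphism on $\pi_{-2}$ induces an isomorphism of formal groups.
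\end{proposition}
\begin{proof}
By flatness, the layers $K\tensor_R\gr^w\fm$ have even homotopy groups. So $U(K\tensor_R\fm)$ is even by Proposition~\ref{prop:U}. If $\fm$ has zero multiplication, then $K\tensor_R\fm$ is a trivial algebra, and $\Phi_K(\fm)\iso L\tensor_R\fm$ naturally. For general $\fm$ with last filtration step $\fm^{(n)}$ we obtain an exact sequence
\begin{equation}\label{eq:small-extension}
0\to L\tensor_R\fm^{(n)}\to\Phi_K(\fm)\to\Phi_K(\fm/\fm^{(n)})\to0.
\end{equation}

Let $t$ be a generator of $L$. By~\eqref{eq:small-extension} we can choose compatible elements $\gamma_n\in\Phi_K(\fm_n)$ with $\gamma_1=t\tensor x$. An element $a\in\fm$ defines a filtered map $\fm_n\to\fm$, and we let $\gamma(a)\in\Phi_K(\fm)$ be the image of $\gamma_n$. This is natural in $\fm$.

Since $\fm\cdot\fm^{(n)}=0$, addition $\fm\times\fm^{(n)}\to\fm$ is a map of test algebras. The functor $\Phi_K$ preserves products, and the map $\fm_n\to\fm^{(n)}$ defined by $b\in\fm^{(n)}$ factors through $\fm_1$. Therefore
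\[\gamma(a+b)=\gamma(a)+t\tensor b\qquad\text{for }a\in\fm,\ b\in\fm^{(n)}.\]
Induction on $n$ and~\eqref{eq:small-extension} show that $\gamma\colon\fm\to\Phi_K(\fm)$ is bijective. So $\Phi_K$ is a group structure on the formal affine line, with Lie algebra $L$. A homomorphism of formal groups that is an isomorphism on Lie algebras is an isomorphism.
\end{proof}

\subsection{Curves}
The definition of $\Phi_K$ uses the $R$-algebra structure of $K$. However, the test algebras $\fm_n$ are defined over the sphere spectrum, and Cartier theory shows that they suffice in characteristic $p$.

\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
After twisting the algebra structure of $K$ by $\alpha$, we may assume that $\alpha$ is the identity. Let $\fn_n$ be the quotient of the augmentation ideal of $\mS[x]=\mS[\mN]$ by the monomials of weight $>n$. Then $K\tensor_{\mS}\fn_n\simeq K\tensor_k\fm_n$. So the filtered group of curves in $\Phi_K$ is
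\[ C(K)=\lim_n\pi_{-2}U(K\tensor_\mS\fn_n), \]
and this only depends on the commutative ring spectrum $K$. The same holds for the operators $V_r$, since they are induced by the endomorphisms $x\mapsto x^r$ of $\fn_n$.

Next we consider the homothety $[c]$ for $c\in k^\times$. The algebra structure provides a map of spectra $k^\times\to\gl_1K$. It determines a map $\mS[\mN]\to K$ of commutative ring spectra sending the generator to $c$. Together with the diagonal of $\mN$, this gives the graded $K$-algebra automorphism $x\mapsto cx$ of $K\tensor_\mS\mS[x]$ that induces $[c]$. Since $k$ is perfect, $p$ acts invertibly on $k^\times$. The spectrum $\tau_{\geq1}\gl_1K$ is $p$-complete because its homotopy groups are $\mF_p$-vector spaces. Hence there are no essential maps $k^\times\to\tau_{\geq1}\gl_1K$, and the homotopy class of $k^\times\to\gl_1K$ is determined by its effect on $\pi_0$.

It follows that the given equivalence induces a filtered isomorphism $C(K)\iso C(K')$ commuting with all $V_r$ and all $[c]$. We now use Cartier theory~\cite{Zink,Hazewinkel}. If $M\subseteq C(K)$ is the group of $p$-typical curves, then $C(K)=\prod_{p\nmid r}V_rM$. So $M$, with the operators $V=V_p$ and $[c]$, is isomorphic to the quotient of $C(K)$ by the closure of $\sum_{\ell\neq p}V_\ell C(K)$, where $\ell$ runs through the primes. In characteristic $p$ we have $VF=p$ on $M$, and $V$ is injective. So $F$ is determined as well. The $p$-typical Cartier ring is topologically generated by $F$, $V$ and the $[c]$. Thus the Cartier modules of $\Phi_K$ and $\Phi_{K'}$ are isomorphic, and so are the formal groups.
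\end{proof}

\section{Periodic ring spectra associated with formal groups}\label{sec:realization}
Let $G$ be a formal group over $R$ with Lie algebra $L$ and coordinate ring $R[[x]]$. Let $H=\colim_w(R[[x]]/x^{w+1})^\vee$ be its Hopf algebra of distributions, so that $G^\vee=\Spec H$ is the Cartier dual of $G$. For a nilpotent $R$-algebra $\fm$, Cartier duality identifies $G(\fm)$ with the group of grouplike elements in $1+H\tensor_R\fm$.

Applying the bar construction twice to $G^\vee$ gives a bisimplicial scheme with $(G^\vee)^{ij}$ in bidegree $(i,j)$.

\begin{definition}
We let $A_G=\Tot_i\Tot_jH^{\tensor ij}$ be the augmented commutative $R$-algebra of cochains on this bisimplicial scheme.
\end{definition}

\begin{lemma}\label{lem:homotopy-AG}
The ring $\pi_*A_G$ is the symmetric algebra on $\pi_{-2}A_G\iso L$.
\end{lemma}
\begin{proof}
Put $(R[[x]]/x^{w+1})^\vee$ in filtration $-w$. Then $H$ is a commutative comonoid in $\cN^-(R)$, and we may form the two totalizations in this category. The underlying algebra of the result is $A_G$, since totalizations of cosimplicial discrete modules commute with filtered colimits.

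The coalgebra $\gr H$ is dual to $R[x]$. So $E=\Tot_jH^{\tensor j}$ satisfies
\[\pi_{-*}\gr E=\Ext^*_{R[x]}(R,R),\]
and its augmentation ideal $\bar E$ is $\Sigma^{-1}L$ in weight $-1$. By Lemma~\ref{lem:koszul}, $\Tot$ preserves coproducts, so that $\Tot_jH^{\tensor ij}\simeq E^{\tensor i}$. The $n$-th layer of the second totalization is $\Sigma^{-n}\bar E^{\tensor n}\simeq\Sigma^{-2n}L^{\tensor n}$, in weight $-n$. The product of layers is the cup product, which is given by concatenation.
\end{proof}

\begin{definition}
We let $K_G=A_G[t^{-1}]$, where $t$ is any generator of $\pi_{-2}A_G$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Proposition~\ref{prop:formal-group} provides the functor $\Phi$, and $K_G$ lies in $\Per(R)$ by Lemma~\ref{lem:homotopy-AG}. The map $A_G\to K_G$ is an isomorphism on $\pi_{-2}$. So it suffices to identify $\Phi_{A_G}$ with $G$.

A formal group is determined by its values on the algebras
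\[\fm=(x_1,\dots,x_r)/(x_1,\dots,x_r)^{n+1}.\]
All filtration steps of such an $\fm$ are finite free $R$-modules, so $-\tensor_R\fm$ commutes with limits. Proposition~\ref{prop:U} gives
\[ U(A_G\tensor_R\fm)\simeq\Tot_i\Tot_j\,(1+H^{\tensor ij}\tensor_R\fm), \]
where the terms on the right are abelian groups. Thus $\Phi_{A_G}(\fm)$ is the second cohomology group of the total complex of the normalized double complex. This double complex vanishes in the bidegrees $(i,0)$ and $(0,i)$ with $i>0$. In bidegree $(1,1)$ it consists of the functions $f\in1+H\tensor_R\fm$ on $G^\vee$ with value $1$ at the identity. Both differentials of $f$ are given, up to inversion, by $f(g)f(g')f(gg')^{-1}$. So there are no coboundaries in total degree two, and the cocycles are the grouplike elements. This identifies $\Phi_{A_G}(\fm)$ with $G(\fm)$, naturally in $\fm$ and in $G$.
\end{proof}

The next result characterizes the $K_G$ as those periodic algebras that admit an augmented coconnective model.

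\begin{proposition}\label{prop:coconnective}
The functor $G\mapsto A_G$ is an equivalence from $\FG(R)$ to the $\infty$-groupoid of augmented commutative $R$-algebras $A$ with $\pi_*A\iso R[t]$, $|t|=-2$.
\end{proposition}
\begin{proof}
The filtration $\Fil^wA=\tau_{\geq2w}A$ identifies these algebras with the objects of $\cN^-(R)$ whose associated graded has homotopy ring $R[t]$, with $t$ in degree $-2$ and weight $-1$. By Lemma~\ref{lem:koszul}, double suspension is an equivalence from $\cN^-(R)$ to comonoids in comonoids in $\cN^-(R)$.

Let $A$ be as in the statement. The algebra $\Tor^{R[t]}(R,R)$ is exterior on a class of degree $-1$ and weight $-1$. Taking $\Tor$ over this exterior algebra shows that the double suspension $H$ has $\gr^{-n}H\iso R$, in degree $0$, for all $n\geq0$. The comultiplication of $\gr H$ is deconcatenation, so that its dual is $R[x]$. Filtered algebras with discrete and free associated graded form an ordinary category closed under tensor products. By the Eckmann--Hilton argument, the two comonoid structures on $H$ amount to a single cocommutative one. The dual of $H$ is a complete filtered commutative ring with associated graded $R[x]$. Hence it is $R[[x]]$ with the adic filtration, and $H$ is the filtered distribution algebra of a formal group. Conversely, the proof of Lemma~\ref{lem:homotopy-AG} shows that the inverse equivalence takes the distribution algebra of $G$ to $A_G$.
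\end{proof}

\section{Power operations on periodic fields}\label{sec:power}
Throughout this section, $k$ is a perfect field of characteristic $p$, and $K$ is a commutative $k$-algebra with $\pi_*K=k[x^{\pm1}]$ and $|x|=d>0$. We set $\kappa=1$ if $p=2$ and $\kappa=2$ if $p$ is odd. Graded commutativity implies that $d=\kappa n$ for an integer $n$. For a series $f$ over $k$, we write $f^\sigma$ for the result of raising its coefficients to the $p$-th power.

\subsection{The total power operation}
Let $s\in H^\kappa(BC_p;\mF_p)$ be the Euler class of the standard line bundle, which is real for $p=2$ and complex otherwise. Using the Thom classes of multiples of the corresponding regular representation, one obtains the total power operations
\[ P\colon K^{\kappa i}(Y)\to K^{\kappa pi}(Y\times BC_p) \]
for spaces $Y$; see~\cite[Chapter VIII]{BMMS}. They are natural, additive and multiplicative, and they restrict to the $p$-th power on $Y$. They agree with Steenrod's construction on classes from $H^*(Y;k)$. So $P(c)=c^p$ for $c\in k$, and $P(s')=s'^p-s^{p-1}s'$ for the Euler class $s'$ on a second copy of $BC_p$. The class $P(a)$ is invariant under the automorphisms of $C_p$. The iterate $P(P(a))$ is the power operation associated with the free $C_p\times C_p$-set of rank one, and is therefore invariant under $\GL_2(\mF_p)$. For $a\in\pi_{-\kappa i}K$, the coefficient of $s^{(p-1)i}$ in $P(a)$ is $\pm P^0a$.

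We introduce a symbol $v$ of degree $\kappa$ with $v^n=x$ and set $z=(sv)^{p-1}$. Then $P(x)=x^p\Gamma(z)$ for a series $\Gamma\in1+zk[[z]]$ that only involves those $z^j$ with $n\mid(p-1)j$. Write $n=p^em$ with $p\nmid m$. Then $\Gamma$ is a series in $z^{p^e}$, and so it has a unique $n$-th root with constant term $1$.

\begin{definition}\label{def:g}
We let $g\in1+zk[[z]]$ be the series with $P(x)=x^pg(z)^n$.
\end{definition}
By uniqueness of the root, $g$ is invariant under $z\mapsto\zeta^{p-1}z$ for all $m$-th roots of unity $\zeta\in\bar k$. So
\begin{equation}\label{eq:exponents}
g\text{ only involves those }z^j\text{ with }m\mid(p-1)j.
\end{equation}

Let $a=sv$ and $b=s'v$, so that $z=a^{p-1}$, and put $y=(b^p-zb)^{p-1}$. We call an element of $k[[a,b]]$ \emph{invariant} if it is fixed by $\GL_2(\mF_p)$. By Dickson's theorem, the invariants form the ring $k[[D,B]]$, where
\[ D=z^p+y\qquad\text{and}\qquad B=zy. \]
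A series with constant term $1$ is invariant as soon as one of its positive powers is.

\begin{lemma}\label{lem:adem}
The series $g(z)^p\,g^\sigma\bigl(g(z)^{p-1}y\bigr)$ is invariant.
\end{lemma}
\begin{proof}
We apply $P$ to $x^p\Gamma(b^{p-1})$. This may be done term by term, by naturality with respect to the skeleta of $BC_p$. The term $b^{(p-1)j}=s'^{(p-1)j}x^{(p-1)j/n}$ is sent to $(g(z)^{p-1}y)^j$. Hence $P(P(x))$ is the product of $x^{p^2}$ and the $n$-th power of the series in the statement.
\end{proof}

\begin{proposition}\label{prop:solutions}
A series $g\in1+zk[[z]]$ that satisfies the conclusion of Lemma~\ref{lem:adem} has one of the four forms listed in Theorem~\ref{thm:types}.
\end{proposition}
\begin{proof}
We put $h=g^{p-1}=1+h_1z+\cdots$. This series determines $g$, and the hypothesis says that
\[ \Psi=h^\sigma(z^p)\,h^\sigma(h(z)y) \]
is invariant. We distinguish three cases.

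\emph{Case 1: $h_1\neq0$.} For $\tilde g=(1-cz)^{-1}$, the series in Lemma~\ref{lem:adem} is the inverse of $1-c^pD+c^{p+1}B$. So $\tilde g$ is a solution. With $c=-h_1$, the series $\tilde h=\tilde g^{p-1}$ has the same linear term as $h$. Suppose that $h-\tilde h=\delta z^q+\cdots$ with $q\geq2$ and $\delta\neq0$. We give $z$ degree $1$ and $y$ degree $p$. Since $p+q\leq pq$, we have
\[ \Psi-\tilde\Psi=h_1^p\delta z^qy+\delta^p(z^{pq}+y^q)+(\text{terms of degree}>p+q). \]
The second summand has degree $p+q$ only if $p=q=2$, and then it is the invariant $\delta^2D^2$. So $z^qy=z^{q-1}B$ is invariant, which is absurd. Thus $g$ has type (I).

From now on we assume $h_1=0$. Write $\Psi=\sum_jF_j(D)B^j$. Setting $y=0$ gives $F_0=h^\sigma$, and the coefficient of $y$ gives $0=(h^\sigma)'(z^p)+zF_1(z^p)$. Hence $h'=0$, and $h(z)=\eta(w)$ is a series in $w=z^p$. Then $\Psi$ is the $p$-th power of
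\[ \Theta=\eta(w)\,\eta(\eta(w)y), \]
and so $\Theta$ is invariant.

The term $F_j(D)B^j$ lies in $z^jk[[w,y]]$. So the invariants in $k[[w,y]]$ form the ring $k[[D,E]]$, where $D=w+y$ and $E=B^p=wy^p$. In particular, an invariant $f\in k[[w,y]]$ satisfies
\begin{equation}\label{eq:test}
f(w,y)\equiv f(w+y,0)\pmod{y^p}\qquad\text{and}\qquad f(0,y)=f(y,0).
\end{equation}
Comparing the coefficients of $y$ for $f=\Theta$ gives $\eta'=c\eta^2$, where $c=\eta'(0)$.

\emph{Case 2: $c=0$.} If $\eta\neq1$, then $\eta=J^{p^r}$ with $r\geq1$ and $J'\neq0$. The $p^r$-th root $J(w)J(\eta(w)y)$ of $\Theta$ is invariant, and~\eqref{eq:test} gives $J'=J'(0)\eta J$. So $J'(0)\neq0$. Since $\eta'=0$, the $p$-th derivative of $J$ is $(J'(0)\eta)^pJ\neq0$. This is impossible in characteristic $p$. Thus $g$ has type (0).

\emph{Case 3: $c\neq0$.} We have $(1/\eta)'=-c$, so there is a series $\delta(w)$ with
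\begin{equation}\label{eq:eta}
1/\eta=1-cw+(w\delta(w))^p.
\end{equation}
We set $\Delta=\eta(w)\delta(\eta(w)y)$ and $M=(1+w\delta(w))(1+y\Delta)$. Substituting~\eqref{eq:eta} gives
\[ \Theta^{-1}=\eta(w)^{-1}-cy+\eta(w)^{-1}(y\Delta)^p=-cD+M^p-cE\Delta^p. \]
So $M^p-cE\Delta^p$ lies in $k[[D,E]]$. As such, it can be written as $\sum_{0\leq i,j<p}D^iE^jf_{ij}^p$ with $f_{ij}\in k[[D,E]]$. Since $dD\wedge dE\neq0$, the monomials $D^iE^j$ in this sum are linearly independent over the $p$-th powers in $k[[w,y]]$. It follows that $M$ and $\Delta$ are invariant.

Let $\delta_0=\delta(0)$. The second identity in~\eqref{eq:test} for $f=\Delta$ says that $\delta=\delta_0\eta$. For $f=M$, the coefficient of $y$ in the first identity now gives
\[ (1+\delta_0w\eta)\,\delta_0\eta=\delta_0(w\eta)'=\delta_0(\eta+cw\eta^2). \]
Hence $\delta_0=0$ or $\delta_0=c$. If $\delta_0=0$, then $g$ has type (II). If $\delta_0=c$, then~\eqref{eq:eta} reads $1/\eta=1-cw+(cw\eta)^p$, and this equation has a unique solution. The series $\tilde g$ of type (III) with parameter $-c$ satisfies $\tilde g=1-cw\tilde g^p$. Therefore
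\[ \tilde g^{1-p}=\tilde g^{-p}-cw=(1+cw\tilde g^{p-1})^p-cw, \]
so that $\eta=\tilde g^{p-1}$ and $g=\tilde g$.
\end{proof}

\begin{example}\label{ex:easy}
In $k\tensor_{MU}MUP$ the periodicity class is a Thom class and satisfies $P(u)=u^p$. So this algebra has type (0). In $k^{tS^1}$ the Euler class satisfies $P(t)=t^p-s^{\kappa'}t$, where $\kappa'=2(p-1)/\kappa$. So this algebra has type (I).
\end{example}

\begin{example}\label{ex:THH}
We claim that $\THH(\mF_p)[\mu^{-1}]$ has type (III), where $\mu\in\pi_2$ is B\"okstedt's polynomial generator. The class $\mu$ is primitive for the Hopf algebra structure of $\THH(\mF_p)$ over $\mF_p$, and the comultiplication is a map of commutative algebras. So all coefficients of $P(\mu)$ are primitive, and only the powers $\mu^{p^i}$ can occur. In type (I) the power $\mu^{2p-1}$ occurs. In type (II) we have $g=\prod_{i\geq0}(1-(cz^p)^{p^i})$, and the power $\mu^{p+p^2(p-1)}$ occurs. This excludes these two types.

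The suspension operator $\sigma$ from the dual Steenrod algebra to the homology of $\THH(\mF_p)$ commutes with the Dyer--Lashof operations~\cite[\S 5]{AR}. For odd $p$, the class $\mu$ is represented by $\sigma\bar\tau_0$. Steinberger's formulas $Q^{p^i}\bar\tau_i=\bar\tau_{i+1}$ and $Q^{p+1}\bar\tau_0=\pm\bar\tau_2$ from~\cite[III.2]{BMMS} then give $Q^{p+1}\mu=\pm\mu^{p^2}$. For $p=2$ they give $Q^6\mu=\mu^4$ in the same way. This excludes type (0).
\end{example}

\begin{example}\label{ex:verlinde}
Let $p=2$, and let $\cV=\mathrm{Ver}_4^+$ be Venkatesh's symmetric tensor category~\cite{Venkatesh}. Its objects are the finite modules over the Hopf algebra $k[\epsilon]/\epsilon^2$ with $\epsilon$ primitive, and its symmetry is $a\tensor b\mapsto b\tensor a+\epsilon b\tensor\epsilon a$. The derived endomorphisms of the unit form a commutative $k$-algebra with homotopy ring $k[t]$, $|t|=-1$. We claim that its periodization has type (II).

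For degree reasons, $P(t)=t^2+\lambda st+cs^2$ with $\lambda,c\in k$. Let $T$ be the functor that sends an object $Y$ of the bounded derived category of $\cV$ to the $C_2$-Tate construction on the complex of vector spaces underlying $Y\tensor Y$. This functor is exact, because the cross terms are induced from the trivial group. It takes $t\colon k\to\Sigma k$ to multiplication by $cs$ on $k^{tC_2}$. The class $t$ classifies the extension $Y=k[\epsilon]/\epsilon^2$, and the formula for the symmetry shows that $Y\tensor Y$ is free over $k[C_2]$. So $T(Y)=0$ and $c\neq0$. Thus $g^{-1}=1+\lambda z+cz^2$ is a polynomial of degree two, which only happens in type (II).

The relation $P(t)=t^2+cs^2$ says that $\mathrm{Sq}^{-1}t\neq0$. This reflects the failure of Frobenius exactness studied by Etingof and Ostrik~\cite{EO}. The operations $\mathrm{Sq}^i$ with $i\geq0$ were determined by Benson and Etingof~\cite{BE}.
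\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
The list of types follows from Lemma~\ref{lem:adem} and Proposition~\ref{prop:solutions}. If $g\neq1$, then $z$ or $z^p$ occurs in $g$, and~\eqref{eq:exponents} shows that $m\mid p-1$. The examples provide the remaining claims.
\end{proof}

\begin{remark}\label{rem:type-I}
Let $t=x^{-1}$. Then $P^0t$ is non-zero if and only if $z^n$ occurs in $g^{-n}$. This is the case in type (I). In the types (II) and (III), $g^{-n}$ is a series in $z^{p^{e+1}}$, while $n=p^em<p^{e+1}$. So $K$ has type (I) if and only if $P^0t\neq0$.
\end{remark}

\section{Periodic fields of height one}\label{sec:height-one}
We begin by identifying the Hasse invariant of the formal Brauer group.

\begin{proposition}\label{prop:hasse}
Let $k$ be a field of characteristic $p$, let $K\in\Per(k)$, and let $t$ be a generator of $\pi_{-2}K$. Then $\Phi_K$ has height one if and only if $P^0t\neq0$.
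\end{proposition}
\begin{proof}
We use a universal example. Let $T$ be the free graded commutative $k$-algebra on a class $\iota$ of degree $-2$ and weight $1$. Its weight $w$ part has homotopy groups $\pi_jT_w=H_{j+2w}(B\Sigma_w;k)$. For $1<w<p$ these vanish in degrees $-2$ and $-3$. The groups $\pi_{-2}T_p$ and $\pi_{-3}T_p$ are one-dimensional, and the first is spanned by $P^0\iota$.

Let $T'$ be obtained from $T$ by attaching a commutative algebra cell of weight $p$ along a generator of $\pi_{-3}T_p$. Then $T'_w=T_w$ for $w<p$, the group $\pi_{-3}T'_p$ vanishes, and $\pi_{-2}T'_p$ is spanned by $P^0\iota$. Let $N$ be the quotient of the augmentation ideal of $T'$ by the weights $>p$, filtered by weight. By Proposition~\ref{prop:U}(iii), the map $\pi_{-2}U(N)\to\pi_{-2}T_1$ is surjective, and its kernel is the image of $\pi_{-2}T'_p$. Choose a lift $\gamma$ of $\iota$. Then $p\gamma$ is the image of $\lambda P^0\iota$ for some $\lambda\in k$.

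Since $\pi_{-3}K=0$, there is a graded map $T'\to K\tensor_kk[x]$ sending $\iota$ to $tx$. It induces a map $N\to K\tensor_k\fm_p$. The image $\gamma_K\in\Phi_K(\fm_p)$ of $\gamma$ is a truncated curve with derivative $t$, and
\[ p\gamma_K=\lambda P^0t\tensor x^p. \]
So $\Phi_K$ has height one if and only if $\lambda P^0t\neq0$. The constant $\lambda$ does not depend on $K$. Taking $K=K_{\Gm}$ and using Theorem~\ref{thm:retract}, we see that $\lambda\neq0$.
\end{proof}

\begin{remark}\label{rem:incomplete}
Let $G$ be a formal group over a perfect field $k$ of characteristic $p$. The coefficients of $P(t)$ in $K_G$ lie in the augmentation ideal $tk[t]$ of $\pi_*A_G$. So they are all zero except for $t^p$ and possibly $\pm P^0t$. By Proposition~\ref{prop:hasse}, $K_G$ has type (I) if $G$ has height one, and type (0) otherwise. In particular, the algebra of Example~\ref{ex:THH} is not equivalent as an $\mF_p$-algebra to the $K_G$ with the same formal Brauer group.
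\end{remark}

\subsection{Results from $p$-adic homotopy theory}
We need the following facts, in which $k$ is a field of characteristic $p$. A space is called \emph{$p$-finite} if it has finitely many non-zero homotopy groups, all of them finite $p$-groups.
\begin{enumerate}[(a)]
\item For $j\geq1$, the cochain algebra $k^{K(\mF_p,j)}$ is obtained from the free commutative $k$-algebra on a class $\iota$ of degree $-j$ by attaching a single cell along $\iota-P^0\iota$. See~\cite[Theorem 6.2]{Mandell} and~\cite[\S 2.2]{DAG13}.
\item If $Y$ is $p$-finite and $j\geq2$, then the cochains on the fiber of a map $Y\to K(\mF_p,j)$ are $k^Y\tensor_{k^{K(\mF_p,j)}}k$. This is the Eilenberg--Moore theorem; see~\cite[\S 5]{Mandell}.
\item Let $(Y_i)$ be a tower of simply connected $p$-finite spaces such that the colimit of the $H^*(Y_i;\mF_p)$ is finite dimensional in each degree. Then $\lim Y_i$ is simply connected and $p$-complete, and its mod $p$ cohomology is this colimit~\cite[\S 3.4]{DAG13}.
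\item A simply connected $p$-complete space whose mod $p$ cohomology is polynomial on one generator of degree $d$ is equivalent to the $p$-completion of $BS$ for one of the groups $S$ in Theorem~\ref{thm:height-one}. Indeed, its loop space is a connected $p$-compact group of rank one, and these are classified in~\cite{DMW,AGMV,AG}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:height-one}]
The last assertion is Proposition~\ref{prop:hasse}. The algebras $k^{BS}[t^{-1}]$ satisfy $P^0t\neq0$ because $P^0$ is the identity on the mod $p$ cohomology of a space.

Conversely, suppose that $P^0t\neq0$. The operation $P^0$ is Frobenius semilinear and $k$ is algebraically closed. So we may rescale $t$ to achieve $P^0t=t$. By (a), there is a map $f_0\colon k^{Y_0}\to K$ with $Y_0=K(\mF_p,d)$ that sends the fundamental class to $t$. If $d=1$, then $p=2$, and $f_0$ becomes an equivalence after inverting $t$. So we may assume that $d\geq2$.

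The powers of $t$ come from $H^*(Y_0;\mF_p)$ and are therefore fixed by $P^0$. It follows that the elements of non-positive degree in $\pi_*K$ that are fixed by $P^0$ form the subring $\mF_p[t]$. Hence for every space $Y$ over $Y_0$ and every extension $f\colon k^Y\to K$ of $f_0$, we obtain a surjection $f_*\colon H^*(Y;\mF_p)\to\mF_p[t]$.

Assume that $Y$ is $p$-finite and that $a\in H^j(Y;\mF_p)$ is a non-zero element of the kernel of $f_*$, with $j>d$. By (a), there is an exact sequence
\[ \pi_{1-j}K\xrightarrow{1-P^0}\pi_{1-j}K\to\pi_0\Map(k^{K(\mF_p,j)},K)\to\pi_{-j}K. \]
The first map is surjective because $\pi_{1-j}K$ has dimension at most one and $k$ is algebraically closed. So the composite $k^{K(\mF_p,j)}\to k^Y\to K$ factors through the augmentation. By (b), the map $f$ extends over the cochains on the fiber $Y'$ of $a$. The map $Y'\to Y$ kills $a$ and is an isomorphism on cohomology in degrees $<j$, and $Y'$ is simply connected if $Y$ is.

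Starting from $Y_0$, we repeat this step. The kernel of $f_*$ vanishes in degrees $\leq d$ at every stage. Since each stage has countable cohomology, we can order the steps so that every element of every kernel is eventually killed. This gives a tower $(Y_i)$ of simply connected $p$-finite spaces and compatible maps $k^{Y_i}\to K$ that induce an isomorphism $\colim_iH^*(Y_i;\mF_p)\iso\mF_p[t]$.

By (c), the space $Y=\lim Y_i$ has cohomology $\mF_p[t]$, and $k^Y\simeq\colim_ik^{Y_i}$. The resulting map $k^Y[t^{-1}]\to K$ is an equivalence, and (d) identifies $Y$.
\end{proof}

\end{document}
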